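# A short proof of an explicit bound for the first sign change of a Siegel cusp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a non-zero Siegel cusp form of weight $k$ and genus $g\ge 2$ with real Fourier coefficients has coefficients of both signs at matrices of trace $\ll g^8+(gk\log k)^2$. This contains the theorem of Choie, Gun and Kohnen. The proof uses only elementary reduction theory, Hecke's estimate and the transformation law under $Z\mapsto -Z^{-1}$.

*Keywords:* Siegel cusp form, Fourier coefficients, sign change, Hecke's estimate

## 1. Introduction

The Fourier coefficients of a non-zero cusp form, if they are real, take each sign infinitely often. For elliptic cusp forms this is proved in [10], and for cusp forms on the Siegel modular group $\Gamma_g=Sp_g(\mathbf Z)\subset GL_{2g}(\mathbf Z)$ in [9]. Recent lower bounds for the number of sign changes can be found in [4].

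One would also like to know how soon both signs appear. For elliptic cusp forms of squarefree level, not necessarily eigenforms, Choie and Kohnen [3] obtained a bound by means of a decomposition into Hecke eigenforms, Rankin–Selberg zeta functions and lower bounds for Petersson norms. Their result was improved in [7]. A variant of their method, based on Eisenstein series, is given in [1].

For genus $g\ge 2$ and even weight $k$, Choie, Gun and Kohnen [2] proved that both signs occur at matrices $T$ with

$$\operatorname{tr}T\ll (kc_g)^5\log^{26}(kc_g),\qquad c_g:=g\cdot 2^{g-1}\cdot(4/3)^{g(g-1)/2},\tag{1}$$

with an absolute and effective implied constant. They start from a bound for the first non-zero coefficient, multiply $2^{g-1}$ Fourier–Jacobi coefficients, bound the order of vanishing of the product, and apply [3] to one of its Taylor coefficients. Gun and Sengupta [6] use Jacobi forms and [3] in a similar way for genus two and squarefree level. Better elliptic bounds can be inserted into this scheme, but all of its steps remain.

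In this paper we give a direct proof of a stronger bound. It uses no Jacobi forms, Hecke operators or $L$-functions, and no earlier result on sign changes or on the first non-zero coefficient.

The idea is to evaluate the form $F$ at the point $(i/N)1_g$ for a large integer $N$. Let $A$ be the sum of the absolute values of the terms of the Fourier series at this point. Hecke's estimate bounds every coefficient in terms of $A$ itself, and shows that the terms of trace at least $N^2$ are negligible. If the remaining terms all had the same sign, then $|F((i/N)1_g)|$ would be close to $A$. But the point is equivalent to $iN1_g$, which lies far out in the cusp, and so the value is much smaller than $A$.

The individual tools are classical. Comparing a sum with the sum of its absolute values is the usual way to detect a sign change. Bounding a cusp form and its coefficients in terms of each other goes back to Hecke and Siegel, and also underlies Pollack's quantitative Sturm bound [12]. The induction in Lemma 1 is Korkine–Zolotarev reduction combined with the minimum of the dual lattice, as in Lagarias, Lenstra and Schnorr [11].

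## 2. Statement of main result

Let $g\ge2$ and $k\ge1$ be integers. We write $Z=X+iY$ for points of the Siegel upper half-space $\mathcal H_g$, and $S_k(\Gamma_g)$ for the space of cusp forms of weight $k$ on $\Gamma_g$. Each $F\in S_k(\Gamma_g)$ is given by an absolutely convergent series

$$F(Z)=\sum_{T>0}a(T)\,e^{2\pi i\operatorname{tr}(TZ)},$$

summed over the positive definite half-integral matrices of size $g$. We put $S[U]:=U^tSU$. For real symmetric matrices, $S\ge S'$ means that $S-S'$ is positive semi-definite.

**Theorem.** *Let $F\in S_k(\Gamma_g)$ be non-zero, with real Fourier coefficients, and put*

$$w:=g(g+k),\qquad N:=4g^4+\lceil w\log w\rceil .$$

*Then $a(T_1)>0$ and $a(T_2)<0$ for some $T_1,T_2>0$ of trace less than $N^2$. In particular,*

$$\operatorname{tr}T_1,\ \operatorname{tr}T_2\ll g^8+(gk\log k)^2,\tag{2}$$

*with an absolute and effective implied constant.*

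*Remarks.* i) Since $g^4\le 8g\cdot 2^{g-1}\le 8c_g$, the right-hand side of (2) is $\ll (kc_g)^2\log^2(kc_g)$. So the Theorem implies (1), uniformly in $k$ and $g$. It also makes the dependence on $g$ polynomial, and it does not require $k$ to be even.

ii) In genus one the exponent $2$ of $k$ cannot be lowered, as Jenkins and Rouse [8] show with a Poincaré series. We make no claim of optimality for $g\ge2$.

## 3. Proof

For a positive definite real matrix $S$ of size $r$, let $m(S)$ be the minimum of $S[x]$ over the non-zero $x\in\mathbf Z^r$. We take two textbook facts from reduction theory.

(a) (Minkowski's convex body theorem.) One has $m(S)\le r(\det S)^{1/r}$, and hence $m(S)\,m(S^{-1})\le r^2$.

(b) (Siegel's fundamental domain; see [5, Ch. I, §2].) Every $\Gamma_g$-orbit in $\mathcal H_g$ contains a point with $m(Y)\ge\sqrt3/2$.

It is well known that every orbit contains a point with $Y\ge\delta 1_g$, where $\delta>0$ depends only on $g$. The first lemma supplies a value of $\delta$.

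**Lemma 1.** *Every $\Gamma_g$-orbit in $\mathcal H_g$ contains a point with $Y\ge (2g^4)^{-1}1_g$.*

**Proof.** We claim that if $S>0$ has size $r$ and $m(S^{-1})\ge 1/2$, then for some $U\in GL_r(\mathbf Z)$ all diagonal entries of $S[U]$ are at most $2r^3$.

By (a) we have $m(S)\le 2r^2$. A minimal vector is primitive, so we may assume that the upper left entry $s$ of $S$ is at most $2r^2$. This settles the case $r=1$. For $r>1$ write

$$S=\begin{pmatrix}s&0\\0&S_1\end{pmatrix}\left[\begin{pmatrix}1&u\\0&1_{r-1}\end{pmatrix}\right].$$

Then $S_1^{-1}$ is the lower right block of $S^{-1}$, so $m(S_1^{-1})\ge1/2$. Transforming $S$ by $\left(\begin{smallmatrix}1&v\\0&V\end{smallmatrix}\right)\in GL_r(\mathbf Z)$ replaces $S_1$ by $S_1[V]$ and $u$ by $uV+v$. Choose $V$ by induction, and then $v$ so that the entries of the new $u$ satisfy $|u_j|\le 1$. The diagonal entries of $S$ are now $s$ and

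$$su_j^2+(S_1)_{jj}\le 2r^2+2(r-1)^3\le 2r^3 .$$

This proves the claim.

Take a point $Z$ as in (b) and apply the claim to $S=Y^{-1}$. After replacing $Z$ by the equivalent point $Z[(U^t)^{-1}]$ we have $\operatorname{tr}(Y^{-1})\le 2g^4$. So every eigenvalue of $Y$ is at least $(2g^4)^{-1}$. ∎

We now put

$$A:=\sum_{T>0}|a(T)|\,e^{-2\pi \operatorname{tr}(T)/N}.$$

This sum is finite, and it is positive because $F\ne0$. The next lemma is Hecke's estimate with $A$ as the constant.

**Lemma 2.** *For every $n\ge1$ one has*

$$\sum_{\operatorname{tr}T=n}|a(T)|\le A\,n^w .$$

**Proof.** Let $T>0$ be half-integral and let $Y>0$. The eigenvalues $\lambda_1,\dots,\lambda_g$ of $2TY$ are positive. Their product is at least $\det Y$, since $\det(2T)$ is a positive integer. Applying $x\le e^{x-1}$ to each $x=\pi\lambda_j/k$, we get

$$(\det Y)^{k/2}\le\Bigl(\frac{k}{\pi e}\Bigr)^{gk/2}e^{\pi\operatorname{tr}(TY)} .$$

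For $Y\ge (2/N)1_g$ it follows that

$$(\det Y)^{k/2}|F(Z)|\le\Bigl(\frac{k}{\pi e}\Bigr)^{gk/2}\sum_{T>0}|a(T)|\,e^{-\pi\operatorname{tr}(TY)}\le\Bigl(\frac{k}{\pi e}\Bigr)^{gk/2}A .$$

The function $(\det Y)^{k/2}|F(Z)|$ is $\Gamma_g$-invariant and $N\ge4g^4$. By Lemma 1 it is therefore at most $(k/\pi e)^{gk/2}A$ on all of $\mathcal H_g$.

Now let $\operatorname{tr}T=n$, so that $n\ge g\ge2$. In the formula

$$a(T)=\int_{X\bmod 1}F(Z)\,e^{-2\pi i\operatorname{tr}(TZ)}\,dX$$

take $Y=\frac{gk}{4\pi n}1_g$. This gives

$$|a(T)|\le e^{gk/2}\Bigl(\frac{4\pi n}{gk}\Bigr)^{gk/2}\Bigl(\frac{k}{\pi e}\Bigr)^{gk/2}A=\Bigl(\frac{4n}{g}\Bigr)^{gk/2}A\le n^{gk}A .$$

Each diagonal entry of $T=(t_{ij})$ has at most $n$ possible values. Each entry above the diagonal has at most $2n-1\le n^2$, because $|2t_{ij}|<t_{ii}+t_{jj}\le n$. Hence there are at most $n^{g^2}$ matrices $T$ of trace $n$, and the lemma follows. ∎

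**Proof of the Theorem.** As $-F$ satisfies the same hypotheses as $F$, only $T_2$ has to be found. Suppose that $a(T)\ge0$ whenever $\operatorname{tr}T<N^2$, and put

$$R:=\sum_{n\ge N^2}n^w e^{-2\pi n/N}.$$

The series for $A$ and for $F((i/N)1_g)$ then agree in all terms of trace less than $N^2$. So Lemma 2 gives

$$A\le |F((i/N)1_g)|+2AR.\tag{3}$$

On the other hand, $F(-Z^{-1})=(\det Z)^kF(Z)$. Taking $Z=iN1_g$ and using Lemma 2 again, we find

$$|F((i/N)1_g)|=N^{gk}|F(iN1_g)|\le A\sum_{\ell\ge1}N^{gk}\ell^w e^{-2\pi \ell N}\le AR.\tag{4}$$

The last step holds because the $\ell$-th term is at most the term $n=\ell N^2$ of $R$. Since $A>0$, (3) and (4) imply $R\ge1/3$.

However, $(\log x)/\sqrt x$ decreases for $x\ge e^2$, and it is at most $4/w$ at $x=(w\log w)^2$. For $n\ge N^2$ we therefore have $n^w\le e^{4\sqrt n}\le e^{4n/N}$. As $2\pi-4>2$, this yields

$$R\le\sum_{n\ge N^2}e^{-2n/N}=\frac{e^{-2N}}{1-e^{-2/N}}\le Ne^{-2N}<\frac13,$$

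a contradiction.

It remains to check (2). If $k<g$, then $w\le2g^2$ and $N\ll g^4$. If $k\ge g$, then $w\le 2gk\le k^3$ and $N\ll g^4+gk\log k$. In both cases $N^2\ll g^8+(gk\log k)^2$. ∎
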